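\documentclass[11pt, reqno]{amsart}

\usepackage[a4paper, top=2cm, bottom=2cm, hmargin=3.2cm, twoside=false]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}

\title[Failure of the monotonicity formula]{Failure of the monotonicity formula and of the Li--Yau inequality: nonnegative curvature and Euclidean volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C20, 53C21, 53C42}
\keywords{Monotonicity formula, minimal submanifold, nonnegative sectional curvature,
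intermediate Ricci curvature, Willmore inequality, closed geodesic}

\begin{document}

\begin{abstract}
We prove that, in manifolds with nonnegative sectional curvature and Euclidean volume growth, the area ratios of a minimal submanifold need not be monotone up to any factor depending only on the dimension and the asymptotic volume ratio. The failure occurs in every dimension and codimension at least two, with asymptotic volume ratio arbitrarily close to one. Our basic examples are properly immersed minimal planes in positively curved metrics on $\mathbb R^4$ that have uniformly bounded area ratio at infinity and a point of arbitrarily large multiplicity. In $\mathbb R^6$ there are embedded examples. It follows that the Fenchel--Willmore inequality in nonnegative curvature has no Li--Yau refinement, that Hamilton's monotonicity formula can fail by an arbitrarily large factor when the Ricci tensor is not parallel, and that a minimal surface of locally finite area in a noncollapsed limit of positively curved manifolds can have a point of infinite density.
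\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The monotonicity formula is the starting point of the classical theory of minimal submanifolds. In Euclidean space it leads to Allard's regularity theorem \cite{Allard}, to the Michael--Simon Sobolev inequality \cite{MichaelSimon}, and to the Li--Yau inequality for the Willmore energy \cite{LiYau1982,Simon}. It extends to ambient manifolds whose sectional curvature is bounded above, below the scale of the injectivity radius; see \cite{Anderson,HoffmanSpruck}. Under a lower curvature bound its proof breaks down, because the Hessian comparison theorem points in the wrong direction. Several of its consequences have nevertheless been recovered by Jacobian estimates, with constants depending only on the asymptotic volume ratio.

In this paper we show that the formula itself cannot be recovered in this way, even up to a constant factor and even in positive sectional curvature.

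Let $(M^{n+m},\overline g)$ be a complete noncompact manifold with nonnegative sectional curvature, and let
$$
\theta:=\lim_{r\to\infty}\frac{\vol(B_p(r))}{|\mathbb B^{n+m}|\,r^{n+m}}
$$
be its asymptotic volume ratio. For a properly immersed submanifold $\Sigma^n$, consider the area ratio
$$
\Theta_\Sigma(p,r):=\frac{|\Sigma\cap B_p(r)|}{|\mathbb B^n|\,r^n},
$$
where area is counted with multiplicity. As $r\to0$, this ratio tends to the \emph{multiplicity} of $p$, that is, the number of its preimages in $\Sigma$. If $M$ is Euclidean and $\Sigma$ is minimal, then $\Theta_\Sigma(p,r)$ is nondecreasing in $r$. In general it may decrease: for the totally geodesic slice $N\times\{0\}\subset N\times\mathbb R^m$, it falls from $1$ to $\theta$. The natural question is therefore whether minimal submanifolds satisfy
\begin{equation}\label{eq:question}
\Theta_\Sigma(p,r)\le C(n,m,\theta)\,\Theta_\Sigma(p,R)
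\qquad\text{for all }0<r<R
\end{equation}
when $\theta>0$, ideally with $C=\theta^{-1}$.

There is considerable evidence in favor of \eqref{eq:question}. Brendle \cite{Brendle2023} proved a Michael--Simon inequality in this setting. For a minimal submanifold of codimension two, it integrates to the bound $\Theta_\Sigma(p,R)\ge\theta$ for $p\in\Sigma$, which is exactly what \eqref{eq:question} with $C=\theta^{-1}$ predicts at a point of multiplicity one. Ma and Wu \cite{MaWu} weakened the hypothesis to an intermediate Ricci curvature condition, and Kwong, Lee, and Ricci \cite{KLR} showed that $\overline{\operatorname{Ric}}_{n-1}\ge0$ suffices in all codimensions. For hypersurfaces, Deng \cite{Deng} obtained an $L^2$ version under nonnegative Ricci curvature. Exact monotonicity formulas, weighted by the heat kernel, are also known under additional assumptions. Hamilton \cite{Hamilton} proved one for nonnegative sectional curvature and parallel Ricci tensor, and Ni \cite{Ni} proved one for complex subvarieties of K\"ahler manifolds with nonnegative bisectional curvature.

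Our main result shows that \eqref{eq:question} is false.

\begin{theorem}[Failure of monotonicity]
\label{thm:main}
For every $\varepsilon\in(0,1)$ there is a constant $\Lambda=\Lambda(\varepsilon)$ with the following property. Let $n\ge2$, $m\ge2$, and let $K$ be any sufficiently large integer. Then there exist a complete smooth metric on $\mathbb R^{n+m}$ with
$$
\sec\ge0
\qquad\text{and}\qquad
\theta>1-\varepsilon,
$$
a properly immersed minimal submanifold $\Sigma$ diffeomorphic to $\mathbb R^n$, and a point $p$ such that
$$
\lim_{r\to0}\Theta_\Sigma(p,r)=K,
\qquad
\lim_{R\to\infty}\Theta_\Sigma(p,R)\le\Lambda .
$$
If $n=m=2$, the sectional curvature is positive. One can take $\Lambda\le C\varepsilon^{-2}$ with an absolute constant $C$.
\end{theorem}

Since $\sec\ge0$ implies $\overline{\operatorname{Ric}}_k\ge0$ for every $k$, the theorem rules out \eqref{eq:question} under all the intermediate Ricci and quadratic decay conditions of \cite{KLR}. The phenomenon does not depend on self-intersections.

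\begin{theorem}[Embedded surfaces and infinite density]
\label{thm:embedded}
Let $\varepsilon$ and $\Lambda$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item For every sufficiently large $K$, there exist a complete smooth metric on $\mathbb R^6$ with $\sec>0$ and $\theta>1-\varepsilon$, a properly embedded minimal plane $\Sigma$, a point $p$, and $r_0>0$ such that
$$
\Theta_\Sigma(p,r_0)>K-1,
\qquad
\lim_{R\to\infty}\Theta_\Sigma(p,R)\le\Lambda .
$$
\item There is a pointed Gromov--Hausdorff limit $(X,p)$ of such metrics for which $X\setminus\{p\}$ is a smooth Riemannian manifold and contains a properly embedded minimal surface $\Sigma$ with
$$
|\Sigma\cap B_p(1)|<\infty,
\qquad
\lim_{r\to0}\Theta_\Sigma(p,r)=\infty .
$$
\end{enumerate}
\end{theorem}

We next consider closed surfaces. Let $H$ be the mean curvature vector and put $\sigma:=H/2$. In nonnegative curvature, the Fenchel--Willmore inequality reads
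$$
\int_\Sigma|\sigma|^2\,d\vol_\Sigma\ge4\pi\theta ;
$$
see \cite{AFM,HeintzeKarcher,JiKwong,KLR,PanYi}. In Euclidean space, Li and Yau \cite{LiYau1982} improved the right-hand side to $4\pi K$ when $\Sigma$ has a point of multiplicity $K$. This suggests the lower bound $4\pi\theta K$ in general. In fact no lower bound that tends to infinity with $K$ is valid.

\begin{theorem}[Failure of the Li--Yau inequality]
\label{thm:LiYau}
For every $\varepsilon\in(0,1)$ there is $W=W(\varepsilon)$ such that, for every sufficiently large $K$, some complete smooth metric on $\mathbb R^4$ with $\sec>0$ and $\theta>1-\varepsilon$ admits a closed immersed surface $\Sigma$ with a point of multiplicity $K$ and
$$
\int_\Sigma|\sigma|^2\,d\vol_\Sigma\le W .
$$
\end{theorem}

In the unit sphere, a closed minimal surface with a point of multiplicity $K$ has area at least $4\pi K$ \cite{LiYau1982}. This bound is also unstable under a lower curvature bound.

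\begin{theorem}[Closed ambient manifolds]
\label{thm:closed}
Let $\varepsilon$ and $\Lambda$ be as in Theorem~\ref{thm:main}. For every sufficiently large $K$, there is a smooth metric on $\mathbb S^4$ with $\sec\ge1$ and volume greater than $(1-\varepsilon)|\mathbb S^4|$ that admits an immersed minimal two-sphere of area less than $4\pi\Lambda$ with a point of multiplicity $K$.
\end{theorem}

As a consequence, the parallel Ricci assumption cannot be removed from Hamilton's extension \cite{Hamilton} of Huisken's monotonicity formula \cite{Huisken}, even at the cost of a constant depending on the volume; see Corollary~\ref{cor:Hamilton}.

Let us explain the mechanism. Our metrics are close to cones whose cross-section $g_s$ varies slowly with the radius, and our surfaces are close to cones over closed geodesics $\gamma_s$ of $g_s$. Slowly varying cross-sections were used by Perelman \cite{Perelman}, Cheeger and Colding \cite{CheegerColding}, and Colding and Naber \cite{ColdingNaber} to build examples with lower Ricci curvature bounds. Sectional curvature is much more restrictive. It forces $g_s$ to shrink, and since $\theta$ is close to one, the total shrinking must be small. On the other hand, the area ratio is essentially the length of $\gamma_s$ divided by $2\pi$, and
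$$
\frac{d}{ds}\operatorname{length}_{g_s}(\gamma_s)
=\frac12\int_{\gamma_s}(\partial_sg_s)(e,e),
$$
where $e$ is the unit tangent vector. Thus the length has to fall by a large factor while the metric hardly changes at any given point.

The main new idea is to let the metric shrink only along a thin front that travels together with the geodesic. The front passes each point briefly, whereas the geodesic stays on it all the time. In this way a $(k+1,k)$ torus knot can be deformed through closed geodesics into a $(k,k-1)$ torus knot. The logarithm of the length falls by about $k^{-1}$, while the metric changes by only $O(k^{-3/2})$. The theorems follow because $\sum k^{-1}$ diverges and $\sum k^{-3/2}$ converges. The construction needs codimension at least two, and we do not decide \eqref{eq:question} for hypersurfaces; see Remark~\ref{rem:hypersurface}.

The remaining sections are arranged as follows. Section~\ref{sec:geodesics} constructs the families of closed geodesics. Section~\ref{sec:annuli} turns each family into an exactly minimal annulus in a positively curved manifold. Section~\ref{sec:cap} provides the minimal disk that closes the inner end. Section~\ref{sec:proofs} assembles these pieces and proves the results stated above.

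\section{Closed geodesics in almost shrinking families of metrics}
\label{sec:geodesics}

Throughout the paper, $d\in\{2,3\}$, and $S\subset\mathbb C^d$ is the unit sphere with its round metric $g_S$. The case $d=2$ gives the immersed examples, and $d=3$ gives the embedded ones. We regard $\mathbb C^2$ as the subspace $\{z_3=0\}$ of $\mathbb C^3$. The letters $C,C_0,C_1,\dots$ denote absolute constants, and $k$ is an integer larger than a sufficiently large absolute constant. A \emph{closed geodesic} is a nonconstant map $\gamma:\mathbb R/2\pi\mathbb Z\to S$ with $\nabla_{\gamma'}\gamma'=0$.

We call a metric $g$ on $S$ \emph{$k$-close} if
\begin{equation}\label{eq:close}
\|g-g_S\|_{C^0}\le C_0k^{-3/2},
\qquad
\|g-g_S\|_{C^2}\le C_0k^{-1/2},
\end{equation}
with norms taken with respect to $g_S$. The constant $C_0$ is chosen so that \eqref{eq:close} holds for the metrics of Lemmas~\ref{lem:front} and~\ref{lem:twist} below, and also for those of Lemma~\ref{lem:front} formed with $k-1$ in place of $k$. The $k$-close metrics form a convex set invariant under $O(2d)$, and they satisfy
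\begin{equation}\label{eq:close-consequences}
\sec(g)\ge1-Ck^{-1/2},
\qquad
\tfrac23g_S\le g\le\tfrac32g_S .
\end{equation}

\subsection{The moving front}

Let $w\in\mathbb Z^d$ satisfy $k-1\le|w_j|\le k+1$ for all $j$. Let $\xi_w$ be the generator of the circle action $z\mapsto(e^{iw_ju}z_j)_j$, and put
$$
f_w:=\log|\xi_w|_{g_S}=\frac12\log\sum_{j=1}^dw_j^2|z_j|^2 .
$$
For $a\in\mathbb R$, define
\begin{equation}\label{eq:front}
g_{w,a}:=e^{2\varphi_{w,a}}g_S,
\qquad
\varphi_{w,a}:=\delta\tanh\frac{a-f_w}{\delta},
\qquad
\delta:=k^{-3/2}.
\end{equation}

\begin{lemma}
\label{lem:front}
The metrics $g_{w,a}$ are $k$-close and increasing in $a$. Every orbit of $\xi_w$ contained in $\{f_w=a\}$ is a closed geodesic of $g_{w,a}$, of length $2\pi e^a$.
\end{lemma}

\begin{proof}
Since $w_j^2/k^2=1+O(1/k)$, we have $|\nabla f_w|+|\nabla^2f_w|\le C/k$. Hence
$$
|\varphi_{w,a}|\le\delta,
\qquad
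|\nabla\varphi_{w,a}|\le\frac Ck,
\qquad
|\nabla^2\varphi_{w,a}|\le\frac Ck+\frac{C}{k^2\delta}\le Ck^{-1/2},
$$
which gives \eqref{eq:close}. Monotonicity in $a$ is clear.

The field $\xi_w$ is Killing for $g_{w,a}$, so $\nabla_{\xi_w}\xi_w=-\frac12\nabla|\xi_w|^2$ in that metric. The logarithm of its $g_{w,a}$-length is $f_w+\varphi_{w,a}$. On $\{f_w=a\}$ we have
\begin{equation}\label{eq:front-jet}
\varphi_{w,a}=0,
\qquad
d\varphi_{w,a}=-df_w .
\end{equation}
Thus the length of $\xi_w$ equals $e^a$ and is critical on this set.
\end{proof}

Define the torus knot
$$
\gamma^{(k)}(u):=\frac1{\sqrt2}\bigl(e^{i(k+1)u},e^{iku}\bigr).
$$
It is an embedded orbit of $\xi_w$, where $w=(k+1,k)$ if $d=2$ and $w=(k+1,k,k-1)$ if $d=3$. For this $w$, and with $a$ equal to the value of $f_w$ on the knot, set
$$
\varphi^{(k)}:=\varphi_{w,a},
\qquad
g^{(k)}:=g_{w,a}.
$$
Then $\gamma^{(k)}$ is a closed geodesic of $g^{(k)}$, and its length lies strictly between $2\pi k$ and $2\pi(k+1)$.

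\subsection{Changing the circle action}

To pass from $\gamma^{(k)}$ to $\gamma^{(k-1)}$ when $d=2$, we must exchange the weight $k+1$ for a weight of absolute value $k-1$. We do this near the circle $\{z_1=0\}$.

\begin{lemma}
\label{lem:twist}
Let $d=2$ and $\rho:=k^{-1/2}$. There exist a $k$-close metric $g^\flat$, real analytic near $\{z_1=0\}$, and a real analytic family $\eta_\beta$, $-\rho\le\beta\le\rho$, of closed geodesics of $g^\flat$ of length $2\pi k$ such that
$$
\eta_{\rho}(u)=\bigl(\sin\rho\,e^{i(k+1)u},\cos\rho\,e^{iku}\bigr),
\qquad
\eta_{-\rho}(u)=\bigl(\sin\rho\,e^{-i(k-1)u},\cos\rho\,e^{iku}\bigr).
$$
For $\beta\ne0$ the curve $\eta_\beta$ is embedded. The self-intersections of $\eta_0$ occur at finitely many parameter values and lie on $\{z_1=0\}$.
\end{lemma}

\begin{proof}
Write $\psi=\arg z_1$ and $\tau=\arg z_2$. The one-form $|z_1|^2d\psi=\operatorname{Im}(\overline z_1\,dz_1)$ is smooth. Let $\chi$ be a fixed cutoff function equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$, and put
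$$
g^\flat:=g_S+\chi(k|z_1|^2)
\left(-\frac2k|z_1|^2d\psi\,d\tau+\frac{|z_1|^2}{k^2}d\tau^2\right).
$$
On the support of the cutoff, the tensor in parentheses is $O(k^{-3/2})$, and its first two derivatives are $O(k^{-1})$. The $j$-th derivatives of the cutoff are $O(k^{j/2})$. Hence $g^\flat$ is $k$-close.

On $U:=\{k|z_1|^2<2\}$, the metric $g^\flat$ is obtained from $g_S$ by replacing $d\psi$ by $d\psi-d\tau/k$. Consequently, for every local branch of $\tau$, the map
$$
\Psi(z_1,z_2):=(e^{i\tau/k}z_1,z_2)
$$
is a local isometry from $(U,g_S)$ to $(U,g^\flat)$. Consider the unit-speed great circles $(z_1(x),z_2(x))$ given by
$$
z_1(x)=\sin\rho\cos x+i\sin\beta\sin x,
\qquad
z_2(x)=\cos\rho\cos x+i\cos\beta\sin x .
$$
They lie in $U$. Let $\tau_\beta(x)$ be the continuous argument of $z_2(x)$ with $\tau_\beta(0)=0$, so that $\tau_\beta(x+2\pi)=\tau_\beta(x)+2\pi$. Then
$$
\eta_\beta(u):=\bigl(e^{i\tau_\beta(ku)/k}z_1(ku),\,z_2(ku)\bigr)
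$$
is a $2\pi$-periodic geodesic of $g^\flat$ of speed $k$. It has the required form for $\beta=\pm\rho$, since then $\tau_\beta(x)=x$.

Suppose that $\eta_\beta(u)=\eta_\beta(u')$ with $u\ne u'$ in $\mathbb R/2\pi\mathbb Z$. The second coordinate gives $u'=u+2\pi j/k$ with $0<j<k$. The first coordinate then gives $(1-e^{2\pi ij/k})z_1(ku)=0$. Thus $z_1(ku)=0$, which means that $\beta=0$ and $\cos ku=0$.
\end{proof}

\subsection{Removing one turn}

Let $g_s$, $0\le s\le1$, be a smooth family of metrics on $S$, and let $\gamma_s$ be a smooth family of closed geodesics of $g_s$. A pair $(s,u)$ is a \emph{crossing} if $\gamma_s(u')=\gamma_s(u)$ for some $u'\ne u$. We call $(g_s,\gamma_s)$ \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item Near $s=0$ and near $s=1$, the curve $\gamma_s$ is independent of $s$, and $g_s$ is a fixed metric multiplied by a function of $s$.
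\item There are only finitely many crossings. At each crossing $(s_*,u_*)$, the map $(s,u)\mapsto\gamma_s(u)$ is real analytic near $(s_*,u_*)$, and $(s,x)\mapsto g_s(x)$ is real analytic near $(s_*,\gamma_{s_*}(u_*))$.
\end{enumerate}
In particular, there are no crossings near $s=0$ or $s=1$.

\begin{proposition}
\label{prop:one-turn}
There exist $A\in O(2d)$, an admissible family $(g_s,\gamma_s)$, and a smooth function $\mu:[0,1]\to(0,\infty)$ with the following properties.
\begin{enumerate}
\item The family equals $(g^{(k)},\gamma^{(k)})$ near $s=0$ and $(A_*g^{(k-1)},A\gamma^{(k-1)})$ near $s=1$.
\item Every $g_s$ is $k$-close, and every $\gamma_s$ has $g_S$-length greater than $\pi k$.
\item The function $\mu$ is constant near each time at which a crossing occurs, and
\begin{equation}\label{eq:cost}
\partial_sg_s<2\mu(s)g_s,
\qquad
\int_0^1\mu(s)\,ds\le C_1k^{-3/2}.
\end{equation}
\item If $d=3$, there are no crossings.
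\end{enumerate}
\end{proposition}

\begin{proof}
We use two kinds of deformation.

In a \emph{slide}, we fix $w$, move an orbit of $\xi_w$ so that the value $a$ of $f_w$ on it decreases, and use the metric $g_{w,a}$. By Lemma~\ref{lem:front}, the orbit remains a geodesic and $\partial_sg_s\le0$.

In a \emph{switch}, we fix a parametrized curve that is a closed geodesic of two $k$-close metrics $g$ and $g'$, and set $g_s=(1-\lambda(s))g+\lambda(s)g'$, where $\lambda$ is nondecreasing from $0$ to $1$. The energy functional is linear in the metric, so the curve is a geodesic of every $g_s$. By \eqref{eq:close},
\begin{equation}\label{eq:switch}
\partial_sg_s\le Ck^{-3/2}\lambda'(s)\,g_s .
\end{equation}

Suppose first that $d=3$. Slide with $w=(k+1,k,k-1)$ through the orbits
$$
\frac1{\sqrt2}\bigl(\cos\alpha\,e^{i(k+1)u},\ e^{iku},\ \sin\alpha\,e^{i(k-1)u}\bigr),
\qquad 0\le\alpha\le\frac\pi2 .
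$$
The value of $f_w$ decreases with $\alpha$. Each orbit has two nonzero coordinates with consecutive weights and is therefore embedded. The last orbit is $A\gamma^{(k-1)}$, where $A(z_1,z_2,z_3)=(z_3,z_1,z_2)$. We finish by switching to $A_*g^{(k-1)}$.

Suppose next that $d=2$. Slide with $w=(k+1,k)$ through the orbits
$$
\bigl(\sin\alpha\,e^{i(k+1)u},\cos\alpha\,e^{iku}\bigr),
$$
with $\alpha$ decreasing from $\pi/4$ to $\rho$. Switch to $g^\flat$. Keeping this metric fixed, follow the curves $\eta_\beta$ from $\beta=\rho$ to $\beta=-\rho$. Now take $w=(-(k-1),k)$, switch to the metric $g_{w,a}$ for which $\eta_{-\rho}\subset\{f_w=a\}$, and slide through the orbits
$$
\bigl(\sin\alpha\,e^{-i(k-1)u},\cos\alpha\,e^{iku}\bigr),
$$
with $\alpha$ increasing from $\rho$ to $\pi/4$. In both slides $f_w$ decreases and the orbits are embedded. The last orbit is $A\gamma^{(k-1)}$, where $A(z_1,z_2)=(\overline z_2,z_1)$. Again we finish by switching to $A_*g^{(k-1)}$.

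In either case, parametrize the steps by consecutive subintervals of $[0,1]$ so that each step is stationary near its endpoints. When $d=2$, let $\beta$ be a nonconstant affine function of $s$ near $\beta=0$. The resulting family is smooth, and it is admissible by Lemma~\ref{lem:twist}. Each $\gamma_s$ has $g_s$-length at least $2\pi(k-1)$, so (2) follows from \eqref{eq:close-consequences}. There are at most three switches. If $\lambda_j$ are their interpolation functions, then \eqref{eq:switch} shows that $\mu:=k^{-3/2}\bigl(1+C\sum_j\lambda_j'\bigr)$ satisfies (3).
\end{proof}

\section{Minimal annuli over slowly varying cross-sections}
\label{sec:annuli}

We now traverse a family of cross-sections at a small speed $v>0$ in logarithmic scale. Throughout this section,
$$
t:=\log r,
\qquad
s:=vt,
\qquad
1\le r\le e^{1/v}.
$$
In Lemma~\ref{lem:curvature} and Proposition~\ref{prop:adiabatic}, the family is fixed before $v$ is chosen, and the implied constants may depend on it.

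\subsection{Sectional curvature}

\begin{lemma}
\label{lem:curvature}
Let $g_s$ be a smooth family of metrics on $S$ with $\sec(g_s)>1$ and $\partial_sg_s<0$ for $0\le s\le1$. Let $g_s^v$ be families converging to $g_s$ smoothly on $[0,1]\times S$ as $v\to0$. Then
$$
dr^2+r^2g^v_{v\log r}
$$
has positive sectional curvature on $[1,e^{1/v}]\times S$ for all sufficiently small $v>0$.
\end{lemma}

\begin{proof}
Put $B:=\frac12(g_s^v)^{-1}\partial_sg_s^v$. By compactness, there is $b>0$ such that $B\le-2bI$ and $\sec(g_s^v)\ge1+2b$ for all small $v$. The shape operator of the level sets of $r$ is $\mathcal A=r^{-1}(I+vB)$. The Riccati equation gives
$$
\overline R(\,\cdot\,,\partial_r)\partial_r
=-\partial_r\mathcal A-\mathcal A^2
=r^{-2}\bigl(-vB-v^2(\partial_sB+B^2)\bigr).
$$
For orthonormal vectors $Y,Z$ tangent to a level set, the Gauss and Codazzi equations give
$$
r^2\,\overline{\sec}(Y,Z)=\sec(g_s^v)(Y,Z)-1+O(v),
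\qquad
r^2\bigl\langle\overline R(Z,Y)Y,\partial_r\bigr\rangle=O(v).
$$
Every two-plane $\Pi$ has an orthonormal basis of the form $Y$, $\cos\alpha\,Z+\sin\alpha\,\partial_r$. Thus, for small $v$ and a constant $b'$ independent of $v$,
$$
r^2\,\overline{\sec}(\Pi)
\ge b\cos^2\alpha-b'v|\sin\alpha\cos\alpha|+bv\sin^2\alpha .
$$
The right-hand side is positive as soon as $(b')^2v<4b^2$.
\end{proof}

\subsection{Exact minimality}

The surface swept out by the curves $\gamma_s$ has mean curvature $O(v/r)$. Away from the crossings, we remove this error by a conformal change of the cross-sections, leaving $dr^2$ untouched. Near the crossings we change the surface instead.

\begin{proposition}
\label{prop:adiabatic}
Let $(g_s,\gamma_s)$ be admissible, with $\sec(g_s)>1$ and $\partial_sg_s<0$. For small $v>0$ there exist smooth maps
$$
\phi_v:[0,1]\times S\to\mathbb R,
\qquad
\Gamma_v:[0,1]\times(\mathbb R/2\pi\mathbb Z)\to S
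$$
with the following properties.
\begin{enumerate}
\item As $v\to0$, we have $\phi_v\to0$ and $\Gamma_v(s,u)\to\gamma_s(u)$ smoothly. Near $s=0$ and $s=1$, we have $\phi_v=0$ and $\Gamma_v(s,u)=\gamma_s(u)$.
\item The metric $dr^2+r^2e^{2\phi_v(s,\cdot)}g_s$ has positive sectional curvature, and
$$
(r,u)\longmapsto\bigl(r,\Gamma_v(v\log r,u)\bigr)
$$
is a minimal immersion for this metric.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the equation in the slow variable.}
Put
$$
G^\circ:=dt^2+g_{vt},
\qquad
G:=e^{2t}G^\circ=dr^2+r^2g_s .
$$
In coordinates $(t,x)$, the Christoffel symbols of $G$ are smooth functions of $(v,s,x)$, including at $v=0$. Given a map $\Gamma(s,u)$ with $\Gamma_u\ne0$, consider the immersion $F(t,u)=(t,\Gamma(vt,u))$. Then
$$
F_t=\partial_t+v\Gamma_s,
\qquad
F_u=\Gamma_u .
$$
Let $q:=F^*G^\circ$, and decompose
$$
D:=\sum_{a,b\in\{t,u\}}q^{ab}\,\nabla^G_aF_b=D^0\partial_t+D^S,
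\qquad D^S\in TS .
$$
Define
$$
\mathcal P_v(\Gamma):=D-D^0F_t=D^S-vD^0\Gamma_s\in TS .
$$
Since $F_t$ is tangent to the surface, the mean curvature vector of $F$ with respect to $G$ is
\begin{equation}\label{eq:H-P}
H=e^{-2t}\,\mathcal P_v(\Gamma)^\perp .
\end{equation}
The coefficient $D^0$ contains no second derivatives of $\Gamma$. Therefore, in coordinates on $S$,
\begin{equation}\label{eq:P}
\mathcal P_v(\Gamma)
=q^{uu}\Gamma_{uu}+2vq^{tu}\Gamma_{su}+v^2q^{tt}\Gamma_{ss}+E,
\end{equation}
where $q^{ab}$ and $E$ are smooth functions of $(v,s,\Gamma,\Gamma_s,\Gamma_u)$. They are real analytic wherever $g_s(x)$ is. At $v=0$, the Christoffel symbols are those of the cone over $g_s$, and so
\begin{equation}\label{eq:P0}
\mathcal P_0(\Gamma)=|\Gamma_u|_{g_s}^{-2}\,\nabla^{g_s}_u\Gamma_u .
\end{equation}
In particular, $\gamma(s,u):=\gamma_s(u)$ satisfies $\mathcal P_0(\gamma)=0$. Near $s=0$ and $s=1$, the metric $G$ is a warped product and $\partial_s\gamma=0$, so there $\mathcal P_v(\gamma)=0$ for every $v$.

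\emph{Step 2: solving the equation near the crossings.}
Let $(s_*,u_*)$ be a crossing. Since $q^{uu}>0$, equation \eqref{eq:P} shows that $\mathcal P_v(\Gamma)=0$ can be written as
$$
\Gamma_{uu}=\mathcal F(v,s,\Gamma,\Gamma_s,\Gamma_u,\Gamma_{ss},\Gamma_{su}),
$$
with $\mathcal F$ real analytic near the relevant point. Regard $v$ as a third independent variable, and prescribe the Cauchy data
$$
\Gamma(v,s,u_*)=\gamma_s(u_*),
\qquad
\Gamma_u(v,s,u_*)=\gamma_s'(u_*).
$$
The Cauchy--Kovalevskaya theorem provides a real analytic solution on a neighborhood of $(v,s,u)=(0,s_*,u_*)$. By \eqref{eq:P0} and uniqueness for the geodesic equation, this solution equals $\gamma$ when $v=0$.

Do this on disjoint neighborhoods of the finitely many crossings in the $(s,u)$-cylinder. Patch the local solutions to $\gamma$ in coordinates, using cutoff functions of $(s,u)$ that do not depend on $v$. We obtain maps $\Gamma_v$, smooth in $(v,s,u)$, with $\Gamma_0=\gamma$. Moreover, $\mathcal P_v(\Gamma_v)$ is supported in a fixed compact set $Z$ that contains no crossing and is disjoint from $\{s=0\}\cup\{s=1\}$.

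\emph{Step 3: correcting the metric elsewhere.}
Let $\Sigma$ be the surface defined by $\Gamma_v$, and put $T:=r^2g_s=G-dr^2$. Then
$$
\tr_\Sigma T=2-|\nabla^\Sigma r|^2\ge1 .
$$
If a function $\phi$ vanishes on $\Sigma$, then the first variation of area for the metric $G+(e^{2\phi}-1)T$, along a compactly supported field $V$, is
\begin{equation}\label{eq:first-variation}
\int_\Sigma\bigl(-G(H,V)+d\phi(V)\tr_\Sigma T\bigr)\,d\vol_\Sigma .
\end{equation}
The integrand vanishes for $V$ tangent to $\Sigma$, and $T\Sigma+TS$ is the whole tangent space. Hence $\Sigma$ is minimal for the new metric provided that, along $\Sigma$,
\begin{equation}\label{eq:omega}
d\phi|_{TS}=\omega_v:=\frac{G(H,\cdot)|_{TS}}{\tr_\Sigma T}.
\end{equation}
By \eqref{eq:H-P}, we have $G(H,\cdot)=G^\circ(\mathcal P_v(\Gamma_v)^\perp,\cdot)$. Thus $\omega_v$ is a covector field along $\Gamma_v$ that is smooth in $(v,s,u)$, is supported in $Z$, annihilates $\partial_u\Gamma_v$, and vanishes at $v=0$.

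Choose an open neighborhood $Z'$ of $Z$ whose closure contains no crossing and is disjoint from $\{s=0\}\cup\{s=1\}$. The immersion $(s,u)\mapsto(s,\gamma_s(u))$ identifies no point of $\overline{Z'}$ with any other point of the cylinder. By compactness, there is $\ell>0$ such that, for all small $v$, the map
$$
(s,u,\nu)\longmapsto\bigl(s,\exp_{\Gamma_v(s,u)}\nu\bigr),
\qquad
(s,u)\in Z',\quad\nu\perp\partial_u\Gamma_v,\quad|\nu|<\ell,
$$
is a diffeomorphism onto an open subset of $(0,1)\times S$ that the surface meets only at the parameters in $Z'$. Here the exponential map, norm, and orthogonality refer to $g_S$. On this open set define
$$
\phi_v\bigl(s,\exp_{\Gamma_v(s,u)}\nu\bigr):=\chi(|\nu|/\ell)\,\omega_v(s,u)(\nu),
$$
where $\chi$ equals $1$ near $0$ and is supported in $[0,1/2]$. Extend $\phi_v$ by zero. Then $\phi_v$ vanishes on the surface and satisfies \eqref{eq:omega} at every parameter value. By \eqref{eq:first-variation}, the surface is minimal.

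Finally, $\phi_v$ is smooth in $(v,s,x)$ and $\phi_0=0$. Therefore $e^{2\phi_v}g_s\to g_s$ smoothly on $[0,1]\times S$, and Lemma~\ref{lem:curvature} gives the positivity of the curvature.
\end{proof}

\subsection{The building blocks}

We say that a metric and a surface are \emph{standard of type $k$} near a boundary component if a collar of that component can be identified with $I\times S$, for an interval $I$, so that they take the form
\begin{equation}\label{eq:standard}
dr^2+h(r)^2g^{(k)}
\qquad\text{and}\qquad
I\times\gamma^{(k)} .
\end{equation}
The value of $h'$ at the boundary is called the \emph{slope}. The surface in \eqref{eq:standard} is minimal for every choice of $h>0$.

\begin{corollary}
\label{cor:block}
There is an absolute constant $C_2$ for which the following holds with
$$
c_k:=\exp\bigl(-C_2k^{-1/2}\bigr).
$$
For every $c_*\in(0,1]$, there exist $R>1$, a metric $dr^2+\widehat g_r$ of positive sectional curvature on $[1,R]\times S$, a minimal annulus $(r,u)\mapsto(r,\widehat\gamma_r(u))$, and a smooth function $h>0$ on $[1,R]$ such that:
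\begin{enumerate}
\item the metric and the annulus are standard of type $k$ near $r=1$ and of type $k-1$ near $r=R$, with warping function $h$;
\item $c_*c_{k-1}<h'<c_*c_k$ on $[1,R]$;
\item $\frac12h^2g_S\le\widehat g_r\le2h^2g_S$, and each $\widehat\gamma_r$ has $g_S$-length greater than $\pi k$;
\item if $d=3$, the annulus is embedded.
\end{enumerate}
\end{corollary}

\begin{proof}
Take the family of Proposition~\ref{prop:one-turn}, and put
$$
\widetilde g_s:=b(s)^2g_s,
\qquad
b(s):=c_*c_k\exp\left(-\int_0^s\mu\right).
$$
The family $(\widetilde g_s,\gamma_s)$ is admissible, because $\mu$ is constant near the crossing times. By \eqref{eq:cost}, we have $\partial_s\widetilde g_s<0$. If $C_2$ is large, then \eqref{eq:close-consequences} gives
$$
\sec(\widetilde g_s)\ge c_k^{-2}\bigl(1-Ck^{-1/2}\bigr)>1 .
$$
Apply Proposition~\ref{prop:adiabatic}, and set $R:=e^{1/v}$ and $h(r):=r\,b(v\log r)$. Then (1) holds, where the outer collar is identified by means of $A$. Moreover,
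$$
h'=b(s)\bigl(1-v\mu(s)\bigr)<c_*c_k .
$$
If $C_2>2C_1$, then
$$
b(s)\ge c_*c_k\exp\bigl(-C_1k^{-3/2}\bigr)
>c_*c_k\exp\bigl(-\tfrac12C_2k^{-3/2}\bigr)
\ge c_*c_{k-1}.
$$
This proves (2) for small $v$. Statements (3) and (4) follow for small $v$ from \eqref{eq:close-consequences}, Proposition~\ref{prop:one-turn}, and the smooth convergence in Proposition~\ref{prop:adiabatic}.
\end{proof}

We refer to this manifold, together with its minimal annulus, as the \emph{$k$-th block}.

\section{A positively curved cap}
\label{sec:cap}

To close the inner end we use the holomorphic curve $\zeta\mapsto(\zeta^{K+1},\zeta^K)$, which is minimal for every K\"ahler metric. On a fixed annulus, and modulo its circle symmetry, this curve is close to the cone over $\gamma^{(K)}$ when $K$ is large.

We will use the standard formula for the mean curvature vector of a surface under a conformal change $G\mapsto e^{2\phi}G$:
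\begin{equation}\label{eq:conformal-H}
\widetilde H=e^{-2\phi}\bigl(H-2(\nabla\phi)^\perp\bigr).
\end{equation}

\begin{proposition}
\label{prop:cap}
Let $c_*\in(0,1)$. For every sufficiently large $K$, there exist a smooth metric of positive sectional curvature on a closed ball in $\mathbb C^d$ and an immersed minimal disk with boundary on the boundary of the ball. Near the boundary they are standard of type $K$, with slope in $(c_*,1)$. Moreover:
\begin{enumerate}
\item if $d=2$, the origin has multiplicity $K$;
\item if $d=3$, the disk $\Sigma$ is embedded, and $\Theta_\Sigma(0,r_0)>K-1$ for some $r_0$ smaller than the distance from the origin to the boundary.
\end{enumerate}
\end{proposition}

\begin{proof}
We work on $\{|z|\le7\}$. All cutoff functions below take values in $[0,1]$ and are independent of $K$.

\emph{Step 1: a background metric.}
Let $g_E$ be the Euclidean metric. Let $g_\kappa$ be the Fubini--Study metric with K\"ahler potential $\kappa^{-1}\log(1+\kappa|z|^2)$. It depends smoothly on $\kappa\ge0$, equals $g_E$ at $\kappa=0$, and satisfies $\sec\ge\kappa$. Choose a cutoff $\chi_0(|z|)$ equal to $1$ for $|z|\le2$ and to $0$ for $|z|\ge3$. Choose a smooth function $\psi$ with $\psi=0$ on $[0,1]$ and $\psi''>0$ on $(1,\infty)$. For $L>0$, put
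$$
G:=e^{-2\kappa L\psi(|z|)}\bigl(\chi_0g_\kappa+(1-\chi_0)g_E\bigr).
$$
For fixed $L$, as $\kappa\to0$ we have, uniformly in the two-plane $\Pi$,
$$
\sec(G)(\Pi)=\kappa\bigl(K_0(\Pi)+L\tr_\Pi\nabla^2[\psi(|z|)]\bigr)+O(\kappa^2).
$$
Here $K_0$ is a bounded function independent of $L$, with $K_0\ge1$ over $\{|z|\le2\}$. The Euclidean Hessian of $\psi(|z|)$ is nonnegative everywhere and positive definite for $|z|\ge2$. Taking first $L$ large and then $\kappa$ small, we obtain $\sec(G)>0$.

The metric $G$ is invariant under $U(d)$ and under complex conjugation, and it is K\"ahler on $\{|z|\le1\}$. On $\{|z|\ge3\}$ it has the form $dr^2+h(r)^2g_S$, where $r$ is a function of $|z|$ and
$$
h'=1-\kappa L|z|\psi'(|z|).
$$
We fix $\kappa$ so small that also $h'\in(c_*,1)$ there.

\emph{Step 2: a branched minimal disk.}
Choose a cutoff $\chi_1(|z|)$ equal to $0$ for $|z|\le4$ and to $1$ for $|z|\ge5$. Let $G_K$ be obtained from $G$ by replacing $g_S$ with $\exp(2\chi_1\varphi^{(K)})g_S$ on $\{|z|\ge3\}$. The estimates in the proof of Lemma~\ref{lem:front} show that $G_K\to G$ in $C^2$ as $K\to\infty$.

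Choose a cutoff $\chi_2(\lambda)$ equal to $1$ for $\lambda\le1/2$ and to $0$ for $\lambda\ge3/4$. In the open quadrant $Q:=(0,\infty)^2\subset\mathbb C^2$, consider the curve
$$
P_K(\lambda):=\frac1{\sqrt2}\bigl(\lambda^{1+\chi_2(\lambda)/K},\lambda\bigr),
\qquad0<\lambda\le7 .
$$
Let $\Sigma_0$ be the embedded surface swept out by $P_K$ under the circle action that defines $\gamma^{(K)}$, and let $\xi$ be the generator of this action. For $\lambda\ge3/4$, the surface $\Sigma_0$ is the cone over $\gamma^{(K)}$. For $\lambda\le1/2$, it is the holomorphic curve
\begin{equation}\label{eq:branched}
\zeta\longmapsto\frac1{\sqrt2}\bigl(\zeta^{K+1},\zeta^K\bigr),
\qquad
\zeta=\lambda^{1/K}e^{iu}.
\end{equation}
Its mean curvature vector $H_K$ with respect to $G_K$ is therefore supported in $\{1/2\le\lambda\le5\}$.

We claim that $H_K(P_K(\lambda))\to0$ smoothly in $\lambda$. The metric $G_K$ is invariant under the torus $\mathbb T^d$ and under complex conjugation. Hence $Q$ is totally geodesic and orthogonal to the torus orbits. By the usual symmetry reduction \cite{HsiangLawson}, along $P_K$ we have
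\begin{equation}\label{eq:reduction}
H_K=\vec k-\bigl(\nabla\log|K^{-1}\xi|\bigr)^\perp\in TQ,
\end{equation}
where $\vec k$ is the curvature vector of $P_K$. Evaluate the right-hand side first with the metric $G$. On $[1/2,5]$, the curve $P_K$ converges smoothly to the diagonal of $Q$, and $K^{-1}\xi$ converges smoothly to the Hopf field $iz$. The limit of \eqref{eq:reduction} is normal to the diagonal in $Q$ and invariant under the exchange of $z_1$ and $z_2$, so it is zero. Now \eqref{eq:reduction} depends only on the one-jet of the metric along $P_K$. Where $G_K$ differs from $G$, the curve $P_K$ is the ray through $\gamma^{(K)}(0)$. At this point of $S$ we have $\varphi^{(K)}=0$ and $|d\varphi^{(K)}|\le C/K$ by \eqref{eq:front-jet}. Thus the one-jets of $G_K$ and $G$ along $P_K$ differ by $O(1/K)$, together with all their $\lambda$-derivatives. The claim follows.

Consequently, there are smooth functions $\phi_K$ on $Q$ that vanish on $P_K$, satisfy $2\nabla\phi_K=H_K$ there, and tend to zero smoothly. They can be supported in a fixed compact subset of $Q\cap\{1/4<|z|<6\}$. Extend them to $\mathbb C^d$ as functions of $(|z_1|,|z_2|)$. When $d=3$, multiply them also by a fixed cutoff of $|z_3|$ equal to $1$ near $0$, so that the support stays in $\{|z|<6\}$. The extensions are smooth and tend to zero in $C^2$. By symmetry and \eqref{eq:conformal-H}, the surface $\Sigma_0$ is minimal for $e^{2\phi_K}G_K$. These metrics converge to $G$ in $C^2$, so they have positive sectional curvature for large $K$. We fix such a $K$.

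\emph{Step 3: removing the branch point.}
Choose a cutoff $\chi_3(\lambda)$ equal to $1$ for $\lambda\le1/16$ and to $0$ for $\lambda\ge1/8$, where $\lambda=|\zeta|^K$. For small $\eta>0$, replace \eqref{eq:branched} by
$$
\frac{\zeta^K-\eta\chi_3}{\sqrt2}\,(\zeta,1)
\quad\text{if }d=2,
\qquad
\frac1{\sqrt2}\bigl(\zeta^{K+1},\zeta^K,\eta\chi_3\zeta\bigr)
\quad\text{if }d=3 .
$$
If $d=2$, this is an immersion, because $\zeta^K-\eta$ has simple zeros, and the origin has exactly $K$ preimages. If $d=3$, it is an embedding.

The modification takes place in $\{|z|<1/4\}$, where the metric is K\"ahler. Hence the new disk is minimal except on the annulus $\{1/16\le\lambda\le1/8\}$, where its mean curvature tends to zero smoothly as $\eta\to0$. The parametrizations converge smoothly to an injective map that is an immersion away from $\zeta=0$. The annulus therefore has a tubular neighborhood of fixed size that meets no other sheet and avoids a neighborhood of the origin. By \eqref{eq:conformal-H}, a conformal change supported in this tubular neighborhood makes the disk minimal. The conformal factor tends to $1$ smoothly as $\eta\to0$, so the curvature remains positive for small $\eta$.

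Finally, the curve \eqref{eq:branched} has density $K$ at the origin. Fix a small $r_0$ for which its area ratio in the open ball of radius $r_0$ exceeds $K-1$. This strict inequality persists for small $\eta$, which proves (2).
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\subsection{Assembling the pieces}

For a warped product $dr^2+h^2g$, every sectional curvature is a convex combination of the quantities
\begin{equation}\label{eq:warped}
-\frac{h''}{h}
\qquad\text{and}\qquad
\frac{\sec(g)-(h')^2}{h^2},
\end{equation}
which are themselves sectional curvatures. Rescaling a piece by a constant preserves its slopes, the sign of its curvature, and the minimality of its surface.

\begin{lemma}
\label{lem:join}
Consider two positively curved pieces with minimal surfaces. Suppose that the outer boundary of the first and the inner boundary of the second are standard of type $k$, with slopes $b_1>b_2>0$. After the first piece is rescaled by any sufficiently small factor, the two can be joined smoothly by a positively curved neck of the form \eqref{eq:standard} on which $b_2\le h'\le b_1$.
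\end{lemma}

\begin{proof}
Let $h_1$ and $h_2$ be the boundary values of the warping functions. After rescaling, $h_1<h_2$. Take an interval of length $2(h_2-h_1)/(b_1+b_2)$. The chord from $h_1$ to $h_2$ over this interval has slope strictly between $b_2$ and $b_1$. Both warping functions have negative second derivative by \eqref{eq:warped}, so they can be joined by a smooth function $h$ with $h''<0$. Since the first piece is positively curved, $(h')^2\le b_1^2<\min\sec(g^{(k)})$. Both quantities in \eqref{eq:warped} are therefore positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:embedded}\textup{(1)}]
Fix a large integer $k_0$ and put $c_*:=c_{k_0}$. Let $K>k_0$ be large enough for Proposition~\ref{prop:cap}. Arrange the cap and the blocks of Corollary~\ref{cor:block}, from the inside outward, in the order
$$
\text{cap},\quad K\text{-th block},\quad(K-1)\text{-th block},\quad\dots,\quad(k_0+1)\text{-th block}.
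$$
Adjacent boundaries have the same type. The cap has slope greater than $c_*$, and the $K$-th block has inner slope less than $c_*$. The $(k+1)$-th block has outer slope greater than $c_*c_k$, and the $k$-th block has inner slope less than $c_*c_k$. Keeping the outermost block fixed and working inward, we may thus join all the pieces by Lemma~\ref{lem:join}.

The result is a closed ball $N_K$ of positive sectional curvature containing a minimal disk. Its boundary is standard of type $k_0$, with a slope $b_0\in(c_*^2,1)$ that does not depend on $K$. Attach an end
$$
\mathcal E=[R,\infty)\times S
$$
of the form \eqref{eq:standard}, independent of $K$, with $h''<0$ and $h'\to c_*^2$ at infinity. By \eqref{eq:warped}, we obtain a complete manifold $M_K$ of positive sectional curvature, diffeomorphic to $\mathbb R^{2d}$. It contains a properly immersed minimal plane $\Sigma$, which is embedded when $d=3$.

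Let $p$ be the center of the cap. On $\mathcal E$, the distance from $p$ differs from $r$ by a bounded function. Hence
\begin{equation}\label{eq:theta}
\theta=c_*^{2(2d-1)}\,\frac{\vol(S,g^{(k_0)})}{\vol(S,g_S)}\ge1-Ck_0^{-1/2}
\end{equation}
and
$$
\lim_{r\to\infty}\Theta_\Sigma(p,r)
=\frac{c_*^2}{2\pi}\operatorname{length}\bigl(\gamma^{(k_0)}\bigr)<k_0+1 .
$$
Choose $k_0$ of order $\varepsilon^{-2}$ so that $\theta>1-\varepsilon$ and $c_*^2\ge1/2$, and set $\Lambda:=k_0+1$. Multiplicities and area ratios are invariant under rescaling. Proposition~\ref{prop:cap} therefore gives Theorem~\ref{thm:embedded}(1) when $d=3$, and Theorem~\ref{thm:main} for $n=m=2$ when $d=2$.

For general $n,m\ge2$, take $d=2$ and
$$
\Sigma\times\mathbb R^{n-2}\times\{0\}\subset M_K\times\mathbb R^{n-2}\times\mathbb R^{m-2}.
$$
The ambient space has nonnegative sectional curvature, the submanifold is minimal, and the multiplicity of $(p,0,0)$ is $K$. By Fubini's theorem, neither the asymptotic volume ratio nor the area ratio at infinity changes.
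\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedded}\textup{(2)}]
Let $d=3$. Starting from the end $\mathcal E$ and working inward, join the $k$-th blocks for all $k>k_0$. For $k>k_0+1$, rescale the $k$-th block so much that $h\le2^{-k}$ on it and its annulus has area at most $2^{-k}$.

The functions $h$ of the blocks and necks fit together to one function with $1/2\le h'\le1$, which tends to zero at the inner end. Thus the inner end is at finite distance, and we may translate $r$ so that it corresponds to $r=0$. Then $r/2\le h\le r$. By Corollary~\ref{cor:block}(3), the diameters of the level sets of $r$ tend to zero. The metric completion $X$ therefore adds a single point $p$, and $r$ is the distance from $p$.

The annuli form a properly embedded minimal surface $\Sigma\subset X\setminus\{p\}$. Its part in the neck of type $k$ has area $O(k4^{-k})$, so $\Sigma$ has finite area in every ball. Suppose that $B_p(r)$ meets only blocks and necks of index at least $k$. By Corollary~\ref{cor:block}(3), the level curve of $\Sigma$ at distance $r'<r$ has length at least $\pi kh(r')/\sqrt2\ge kr'$. The coarea formula gives
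$$
\Theta_\Sigma(p,r)\ge\frac1{\pi r^2}\int_0^rkr'\,dr'=\frac k{2\pi}.
$$
Hence $\Theta_\Sigma(p,r)\to\infty$ as $r\to0$.

Finally, build $M_K$ from the same blocks of index at most $K$ and the same necks between them, with the cap rescaled to have diameter at most $2^{-K}$. Then $M_K$ and $X$ differ only in regions of diameter $O(2^{-K})$. It follows that $(M_K,p)\to(X,p)$ in the pointed Gromov--Hausdorff sense.
\end{proof}

\subsection{Closed surfaces and closed ambient manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:LiYau}]
Let $d=2$. The knot $\gamma^{(k_0)}$ bounds a Seifert surface in $S$. Place this surface in $\{R+1\}\times S$, attach it to $[R,R+1]\times\gamma^{(k_0)}$, and round the corner. This gives a compact surface $\Sigma'\subset\mathcal E$, independent of $K$. Its union with the minimal disk in $N_K$ is a smooth closed immersed surface with a point of multiplicity $K$. The Willmore energy of this union equals
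$$
W:=\int_{\Sigma'}|\sigma|^2\,d\vol_{\Sigma'},
$$
which depends only on $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $d=2$. Rescale $N_K$ by a factor $\lambda$ so small that its sectional curvature is greater than $1$. Near the boundary, $y:=-h''/h$ is then greater than $1$. Extend $y$ smoothly so that $y\ge1$, with $y=1$ beyond a short transition interval. Continue $h$ as the solution of $h''+yh=0$ up to its first critical point, and continue the metric and the surface by \eqref{eq:standard}. Since
$$
\bigl((h')^2+h^2\bigr)'=2hh'(1-y)\le0,
$$
the inequality $(h')^2+h^2\le\min\sec(g^{(k_0)})$ persists. Thus $\sec\ge1$ by \eqref{eq:warped}.

Beyond the transition interval, $h(r)=c\sin(r-r_1)$ for some constants $c$ and $r_1$. We may therefore double the manifold and the surface smoothly across $r=r_1+\pi/2$. This produces a metric on $\mathbb S^4$ with $\sec\ge1$ and an immersed minimal sphere with a point of multiplicity $K$.

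Let $\lambda\to0$, taking the transition interval sufficiently short each time. Then $c\to b_0$, and the contributions of $N_K$ and of the transition interval to the volume and the area tend to zero. By \eqref{eq:theta}, the volume tends to
$$
b_0^3\,\frac{\vol(S,g^{(k_0)})}{\vol(S,g_S)}\,|\mathbb S^4|>(1-\varepsilon)|\mathbb S^4|,
$$
while the area tends to $2b_0\operatorname{length}(\gamma^{(k_0)})<4\pi\Lambda$. Any sufficiently small $\lambda$ gives the result.
\end{proof}

Let $\mathcal H$ be the heat kernel of a closed four-manifold, and let $\Sigma$ be a closed minimal surface in it. Define
$$
\mathcal M_\Sigma(p,t):=4\pi t\int_\Sigma\mathcal H(p,x,t)\,d\vol_\Sigma(x).
$$
If the sectional curvature is nonnegative and the Ricci tensor is parallel, then Hamilton's formula \cite{Hamilton}, applied to the static mean curvature flow $\Sigma$, says that $\mathcal M_\Sigma(p,t)$ is nondecreasing in $t$.

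\begin{corollary}
\label{cor:Hamilton}
There is an absolute constant $C$ such that, for every sufficiently large $K$, some metric on $\mathbb S^4$ with $\sec\ge1$ and volume at least $\frac12|\mathbb S^4|$ admits an immersed minimal sphere $\Sigma$ and a point $p$ with
$$
\lim_{t\to0}\mathcal M_\Sigma(p,t)=K,
\qquad
\mathcal M_\Sigma(p,1)\le C .
$$
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:closed} with $\varepsilon=1/2$. By the short-time asymptotics of the heat kernel, each of the $K$ sheets through $p$ contributes $1$ to the limit. Under nonnegative Ricci curvature, the Li--Yau heat kernel estimate \cite{LiYau1986} gives
$$
\mathcal H(p,x,1)\le C\vol(B_p(1))^{-1/2}\vol(B_x(1))^{-1/2}.
$$
By the Bishop--Gromov theorem, both volumes are bounded below by a positive absolute constant. Since $|\Sigma|<4\pi\Lambda(1/2)$, the bound on $\mathcal M_\Sigma(p,1)$ follows.
\end{proof}

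\begin{remark}
\label{rem:hypersurface}
The construction in Section~\ref{sec:geodesics} needs a cross-section of dimension at least three. On a surface, the self-intersections of a primitive closed geodesic are transverse, so their number, counted as pairs of parameters, is constant along any continuous family of primitive closed geodesics. Our method therefore gives no information on \eqref{eq:question} for hypersurfaces. It also leaves open whether \eqref{eq:question} holds for area-minimizing submanifolds of higher codimension.
\end{remark}

\end{document}
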